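# Exact Spectral-Flow Force on a Vortex with Discrete Core Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial anomaly creates momentum in the core of a moving vortex, as it creates baryons in the core of a cosmic string. The resulting force is usually obtained by treating the core levels as a continuum or by giving them a width. We calculate it for strictly discrete levels and adiabatic motion, in the Koulakov–Larkin description of a core with point impurities. For any number and arrangement of impurities, weak or strong, the force is a mean Chern number. It is the same in every many-body eigenstate, and it vanishes identically below a threshold of scattering strength. For random impurities it is given by an explicit series. At high impurity density the series reproduces the Kopnin–Kravtsov formula, and hence the anomaly, with exponential accuracy. In the superclean limit that formula fails: for many weak scatterers the force falls as $\exp(-\pi\omega_0\tau/2)$ instead of $(\omega_0\tau)^{-2}$.

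---

The vacuum of particle physics and the ground state of a Fermi superfluid both contain linear defects with chiral fermions bound to them. When the levels of these fermions cross zero, a charge passes from the vacuum to matter. In a cosmic string this charge is the baryon number, and in a vortex it is the linear momentum [1]. A vortex moving with velocity $\mathbf v$ relative to the heat bath therefore experiences the reactive force ($\hbar=1$)

$$
\mathbf F=\pi C_0\,f\;\hat{\mathbf z}\times\mathbf v . \tag{1}
$$

Here $C_0=p_F^3/3\pi^2$ in the bulk and $C_0=p_F^2/2\pi$ in a layer. The anomaly equation gives $f=1$, and then (1) almost cancels the Magnus force [2]. The force has been measured in superfluid $^3$He [3].

In a singular vortex, however, the levels are separated by a minigap $\omega_0$ [4], and it is not evident that they cross zero at all. The accepted theory replaces them by a quasiclassical distribution with a relaxation time $\tau$. At low temperature it gives [5]

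$$
f_{\rm kin}=\frac{1}{1+\omega_0^2\tau^2}. \tag{2}
$$

Ao, Thouless and Zhu argued from the Berry phase that impurities do not change the transverse force, which would mean $f=0$ [6]. Feigel'man and Skvortsov pointed out that for a slow vortex in a layer the levels remain discrete even when $\omega_0\tau\ll1$. They suggested that the Hall response may then differ considerably from the classical one, and left its calculation open [7]. The microscopic theory of the discrete levels was developed in Refs. [8–10] and applied to dissipation. To our knowledge the reactive force in this regime has not been found.

Here we find it exactly within the model of Ref. [9]. We first obtain the force for a given set of impurities, then average over their positions, and finally discuss three limits.

A core state in a layer with $s$-wave pairing is described by an antiperiodic function $\psi(\theta)$, where $\theta$ labels the point $\mathbf p(\theta)=p_F(\cos\theta,\sin\theta)$ of the Fermi surface. Without impurities the Hamiltonian is $-i\omega_0\partial_\theta$. We orient $\hat{\mathbf z}$ so that $\omega_0>0$. The Magnus force in a superfluid of density $n$ at rest is then $-\pi n\,\hat{\mathbf z}\times\mathbf v$.

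We use the following result of Koulakov and Larkin [9]. It follows from the Bogoliubov–de Gennes equations when $p_F\xi\gg1$ and the number of impurities in the core is much smaller than $(p_F\xi)^{1/2}$, where $\xi$ is the coherence length. An impurity at $\mathbf r_i$ acts only on the trajectory that passes through it and through the vortex center $\mathbf X$. If this trajectory has the direction $\theta_i\in(0,\pi)$, the impurity mixes $\mathbf p(\theta_i)$ with $-\mathbf p(\theta_i)$ by an $SU(2)$ transfer matrix $M_i$. The reflection amplitude $(M_i)_{21}$ has the phase and the squared modulus

$$
\varphi_i=2\mathbf p(\theta_i)\cdot(\mathbf r_i-\mathbf X)+{\rm const},\qquad
R_i=\frac{4J^2}{(1+J^2)^2},\qquad J=\frac{r_0}{r}e^{-2K(r)} . \tag{3}
$$

Here $r=|\mathbf r_i-\mathbf X|$, the length $r_0$ is proportional to the impurity potential, and $K(r)\sim r/\xi$.

We write this model in terms of the doublet $\Psi(\theta)=(\psi(\theta),\psi(\theta+\pi))^T$:

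$$
H=-i\omega_0\partial_\theta+V(\theta),\qquad \Psi(\theta+\pi)=Y\Psi(\theta),\qquad Y=i\sigma_2 , \tag{4}
$$

$$
V(\theta)=\sum_{i=1}^N Z(\varphi_i)V_i(\theta)Z(-\varphi_i),\qquad Z(\varphi)=e^{-i\varphi\sigma_3/2}. \tag{5}
$$

Equation (5) holds for $0<\theta<\pi$, and $V(\theta+\pi)=YV(\theta)Y^{-1}$. The $V_i$ are smooth traceless Hermitian matrices supported in disjoint narrow intervals around $\theta_i$. Their shape will not matter. The problem is that of a chiral doublet on a closed string in an $SU(2)$ gauge field (Table I).

| Closed cosmic string | Vortex with impurities |
|---|---|
| coordinate along the string | angle $\theta$ on the Fermi surface |
| speed of light | minigap $\omega_0$ |
| baryonic charge | linear momentum $\mathbf p(\theta)$ |
| weak doublet | pair of states $\pm\mathbf p$ |
| $SU(2)$ gauge field | backscattering potential $V(\theta)$ |
| Wilson loop | product of the transfer matrices |
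| sphaleron | configuration with a level at zero energy |

*Table I. Dictionary.*

In adiabatic motion the force from the impurities is the sum of a potential term, whose average is zero, and the Berry term [6,11]

$$
F_a=\Omega_{ab}v_b,\qquad \Omega_{ab}=i\,{\rm Tr}\,P[\partial_aP,\partial_bP], \tag{6}
$$

where $P$ projects on the occupied levels of $H$. By the reactive force we mean the term (6). The trace converges, because a smooth gauge transformation brings $H$ to constant coefficients. Thus $P$ differs from the clean projector by an operator with a smooth kernel, and all the many-body states lie in one Fock space [12].

As the vortex moves, the phases $\varphi_i$ rotate with frequencies which are generically incommensurate. They make many turns before $\theta_i$ and $R_i$ change. The mean force is therefore the average $\langle\dots\rangle$ of (6) over independent uniform phases.

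To state the result, choose $0<\theta<\theta'<\pi$ and cut the period into the two arcs $(\theta,\theta')$ and $(\theta',\theta+\pi)$. Each impurity is assigned to the arc which contains $\theta_i$ or $\theta_i+\pi$. Let $A$ and $B$ be the zero-energy transfer matrices of these arcs. Their reflection coefficients are $R=|A_{21}|^2$ and $R'=|B_{21}|^2$.

*In the ground state, and in every eigenstate with a finite number of excitations, the mean reactive force is $\kappa\,\hat{\mathbf z}\times\mathbf v$, where*

$$
\kappa=\frac1\pi\int_0^\pi\! d\theta\int_\theta^\pi\! d\theta'\;
\big[\partial_\theta\mathbf p(\theta)\times\partial_{\theta'}\mathbf p(\theta')\big]_z\,W(\theta,\theta'),
\qquad W={\rm Prob}\,(R+R'>1). \tag{7}
$$

We exclude only the exceptional strengths for which $R+R'=1$ identically in the phases for some pair of arcs. Otherwise this equality holds on a set of measure zero, since $R+R'$ is a trigonometric polynomial. The derivation has three steps. It uses no property of $\mathbf p(\theta)$ other than smoothness and $\mathbf p(\theta+\pi)=-\mathbf p(\theta)$.

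The first step expresses the displacement of the vortex through collective shifts of the phases. Since $\mathbf p(\pi)=-\mathbf p(0)$, we have

$$
2\mathbf p(\theta_i)=\int_0^\pi d\theta\;{\rm sign}(\theta_i-\theta)\,\partial_\theta\mathbf p .
$$

With $\partial_i=\partial/\partial\varphi_i$, Eq. (3) then gives

$$
\frac{\partial}{\partial\mathbf X}=-\int_0^\pi d\theta\;\partial_\theta\mathbf p\;D(\theta),\qquad
D(\theta)=\sum_i{\rm sign}(\theta_i-\theta)\,\partial_i . \tag{8}
$$

Regarding $\Omega$ as a two-form on the torus of phases, we obtain

$$
\Omega_{xy}=\int_0^\pi\! d\theta\int_\theta^\pi\! d\theta'\,
[\partial_\theta\mathbf p\times\partial_{\theta'}\mathbf p]_z\;\Omega\big(D(\theta),D(\theta')\big). \tag{9}
$$

The second step turns the average of the integrand into a Chern number, as is done for the quantum Hall conductance [13]. Define

$$
\partial_u=\sum_{\theta<\theta_i<\theta'}\partial_i,\qquad
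\partial_w=\sum_{\theta_i>\theta'}\partial_i-\sum_{\theta_i<\theta}\partial_i .
$$

Then $D(\theta)=\partial_w+\partial_u$ and $D(\theta')=\partial_w-\partial_u$, so that $\Omega(D(\theta),D(\theta'))=2\Omega_{uw}$. Because $YZ(-w)=Z(w)Y$, finite shifts by $u$ and $w$ rotate the potential on each arc as a whole:

$$
A\to A_u=Z(u)AZ(-u),\qquad B\to B_w=Z(w)BZ(-w). \tag{10}
$$

These shifts have period $2\pi$ and preserve the distribution of the phases. We may therefore average over them first:

$$
\big\langle\Omega\big(D(\theta),D(\theta')\big)\big\rangle=\frac{\langle c\rangle}{\pi},\qquad
c=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}du\,dw\;\Omega_{uw}. \tag{11}
$$

The third step is to find the integer $c$. The solutions of $H\Psi=E\Psi$ are $e^{iE\theta/\omega_0}g(\theta)\chi$, where $g$ is the zero-energy transfer matrix and $\chi$ is a constant spinor. If $U=Y^{-1}B_wA_u$ has the eigenvalues $e^{\mp i\alpha}$, the boundary condition gives the two ladders of Refs. [8,9],

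$$
E=\omega_0\left(2k\pm\alpha/\pi\right),\qquad k\in\mathbb Z,\quad 0\le\alpha\le\pi . \tag{12}
$$

Levels meet only when $U=1$, at the even multiples of $\omega_0$, or when $U=-1$, at the odd ones. In both cases $B_w=\pm YA_u^{-1}$. This implies $|B_{21}|=|A_{11}|$, that is, $R+R'=1$. So for $R+R'\ne1$ all levels are nondegenerate on the whole torus $(u,w)$.

Now allow arbitrary smooth traceless potentials on the two arcs. Every element of $SU(2)$ has the form $Z(\varphi)e^{-i\vartheta\sigma_1}Z(\varphi')$ with $0\le\vartheta\le\pi/2$, and its reflection coefficient is $\sin^2\vartheta$. The pairs $(A,B)$ with $R+R'<1$ have $\vartheta+\vartheta'<\pi/2$ and form a connected set. The same is true for $R+R'>1$. The potentials with a given transfer matrix also form a connected set, because $SU(2)$ is simply connected. Hence $c$ takes one value in each of the two regions. The first region contains $V=0$, so there $c=0$.

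To find the second value, take $A=B=e^{-i\vartheta\sigma_1}$ and increase $\vartheta$ through $\pi/4$. With $\mathbf a_u=(\cos u,\sin u,0)$,

$$
B_wA_u=\cos^2\vartheta-\sin^2\vartheta\;\mathbf a_w\!\cdot\mathbf a_u
-i\big[\sin\vartheta\cos\vartheta\,(\mathbf a_u+\mathbf a_w)+\sin^2\vartheta\;\mathbf a_w\times\mathbf a_u\big]\cdot\boldsymbol\sigma . \tag{13}
$$

At $\vartheta=\pi/4$ this equals $Y$ only for $u=w=-\pi/2$, and $-Y$ only for $u=w=\pi/2$. Near the first point, to linear order,

$$
U=1-i\,\mathbf h\cdot\boldsymbol\sigma,\qquad
\mathbf h=\Big(\frac{\delta u-\delta w}{2},\,-2\,\delta\vartheta,\,-\frac{\delta u+\delta w}{2}\Big),\qquad
\det\frac{\partial\mathbf h}{\partial(u,w,\vartheta)}=-1 . \tag{14}
$$

Each degenerate pair of levels is split by the matrix

$$
\frac1\pi\int d\theta\;g^\dagger\,\delta V\,g=\frac{i\omega_0}{\pi}\,U^{-1}\delta U=\frac{\omega_0}{\pi}\,\mathbf h\cdot\boldsymbol\sigma .
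$$

The lower eigenstate of $\mathbf h\cdot\boldsymbol\sigma$ has the outward Berry flux $2\pi$ in $\mathbf h$ space [11]. Since the Jacobian is negative, the Chern number of the lower level of each pair changes by $-1$, and that of the upper level by $+1$. The second point has the same Jacobian, because $U(u+\pi,w+\pi)=-\sigma_3U(u,w)\sigma_3$.

The filled sea is affected only by the crossing at $E=0$, and it acquires $c=-1$. Each individual level is the upper member of one crossing and the lower member of another, so its own Chern number remains zero. One unit of Berry flux has passed along the whole ladder: this is the form that spectral flow takes when the levels are discrete. Thus, whatever the excitations,

$$
c=-\Theta(R+R'-1), \tag{15}
$$

where $\Theta$ is the step function. Equations (9), (11) and (15), together with $\kappa=-\langle\Omega_{xy}\rangle$, give (7).

It remains to justify the change in the order of averaging in (11), since $\Omega$ is unbounded near $U=\pm1$. Write $U=\cos\alpha-i\sin\alpha\;\mathbf m\cdot\boldsymbol\sigma$, so that $\chi$ is an eigenspinor of $\mathbf m\cdot\boldsymbol\sigma$. The Berry connection of a level is that of $\chi$, plus a term linear in $\mathbf m$ with smooth coefficients, plus a multiple of $dE$. Therefore

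$$
|\Omega(\partial_i,\partial_k)|\le{\rm const}\,\big(1+|\partial_i\mathbf m|+|\partial_k\mathbf m|+|\partial_i\mathbf m\times\partial_k\mathbf m|\big). \tag{16}
$$

The same bound holds for the sea. Indeed, near any point of the torus one of the gaps at $E=0$ and $E=-\omega_0$ is open. The projector on the levels below that gap is smooth, and it differs from the sea by at most one level.

The components of $\mathbf m\sin\alpha$ are trigonometric polynomials of first degree in each phase. When one phase makes a full turn, $\mathbf m$ crosses a generic great circle at most twice, so its path has bounded length. When two phases vary, Bézout's theorem bounds the number of times that $\mathbf m$ covers a generic point of the sphere, so the swept area is bounded. The right side of (16) is thus integrable, which completes the derivation.

Equation (7) contains both of the conflicting answers. Put $x=1-2R=\cos\beta$. Then $\beta$ is the angle through which the rotation $A$ moves the third axis, and the condition $R+R'>1$ reads $\beta+\beta'>\pi$. By the triangle inequality on the sphere, $\beta+\beta'\le\sum_i2\arcsin\sqrt{R_i}$. Hence

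$$
f=0\qquad\text{if}\qquad\sum_i\arcsin\sqrt{R_i}<\frac\pi2 . \tag{17}
$$

Below this threshold the conclusion of Ref. [6] is exact.

In the opposite case $A$ and $B$ are independent and uniform on $SU(2)$. Then $R$ and $R'$ are uniform on $[0,1]$, and $W=1/2$. The double integral of the vector product in (7) equals the area $S_F$ enclosed by the Fermi surface. So $\kappa=S_F/2\pi=\pi C_0$, which is the anomaly value.

For a circular Fermi surface the vector product is $p_F^2\sin(\theta'-\theta)\ge0$, and every configuration has $0\le f\le2$. One impurity gives no force. For two impurities $W$ can be nonzero only when they lie on different arcs, and (7) gives

$$
f=\frac4\pi\,|\sin(\theta_2-\theta_1)|\;\Theta(R_1+R_2-1). \tag{18}
$$

Next we average over impurities placed independently with density $n_{\rm imp}$. The two arcs are then independent, and $W$ depends only on $s=\theta'-\theta$, with $W(s)=W(\pi-s)$. Equation (7) becomes

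$$
f=\int_0^\pi ds\,\sin s\;W(s)=1-\frac12\int_0^\pi ds\,\sin s\;\langle{\rm sign}(x+x')\rangle , \tag{19}
$$

where $x'=1-2R'$, and the average now includes the positions.

Adding an impurity with $x_i=1-2R_i$ at the end of an arc changes $x$ into

$$
xx_i+\sqrt{1-x^2}\sqrt{1-x_i^2}\,\cos(\varphi_i+{\rm const}).
$$

By the addition theorem for the Legendre polynomials, the phase average of $P_j(x)$ is $\prod_iP_j(x_i)$. For $j=1$ this also shows that the exceptional strengths excluded above are not generic. An arc of length $s$ collects impurities from a fraction $s/\pi$ of the plane, so the Poisson average is

$$
\langle P_j(x)\rangle=e^{-s\lambda_j},\qquad
\lambda_j=\frac{n_{\rm imp}}{\pi}\int d^2r\,\big[1-P_j\big(1-2R(r)\big)\big]. \tag{20}
$$

Here $\lambda_0=0$. The next coefficient, $\lambda_1=1/\omega_0\tau$, is the relaxation rate of momentum per unit angle, which enters (2); compare Ref. [10].

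Distant impurities are included by sending a cutoff radius to infinity. Since $R(r)$ decays exponentially, Bernstein's inequality $|P_j(\cos\beta)|\le(2/\pi j\sin\beta)^{1/2}$ shows that $\lambda_j$ grows at least as fast as $\ln^2 j$. Therefore

$$
\sum_j(2j+1)e^{-\pi\lambda_j}<\infty . \tag{21}
$$

The moments (20) converge as the cutoff is removed, and so do the distributions of $x$ and $x'$. By (21) and Parseval's identity, the limiting distribution for the longer arc has a density. Hence $x+x'=0$ has probability zero, and (19) passes to the limit.

Using $(2j+1)P_j=(P_{j+1}-P_{j-1})'$ to calculate the Legendre coefficients of the step, one finds

$$
{\rm sign}(x+x')=\sum_{j=0}^\infty(-1)^j\big[P_j(x)P_{j+1}(x')+P_{j+1}(x)P_j(x')\big]. \tag{22}
$$

This series may be averaged term by term. To see this, multiply its $j$th term by $t^{2j+1}$ with $0<t<1$, which applies the positive Poisson kernel in both variables. The sum is then bounded by 1, and it tends to the left side as $t\to1$ whenever $x+x'\ne0$. The averaged series converges absolutely by (21).

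Since $\int_0^\pi ds\,\sin s\,e^{-s\delta}=(1+e^{-\pi\delta})/(1+\delta^2)$, we arrive at the formula which replaces (2) for discrete levels:

$$
\boxed{\;f=1-\sum_{j=0}^\infty(-1)^j\,\frac{e^{-\pi\lambda_j}+e^{-\pi\lambda_{j+1}}}{1+(\lambda_{j+1}-\lambda_j)^2}\;} \tag{23}
$$

The first limit of (23) is that of high impurity density. The part of the $j=0$ term which contains $e^{-\pi\lambda_0}=1$ gives exactly (2). All the other terms can be bounded at once:

$$
\Big|f-\frac1{1+\omega_0^2\tau^2}\Big|\le2\sum_{j\ge1}e^{-\pi\lambda_j}. \tag{24}
$$

All $\lambda_j$ with $j\ge1$ are positive and proportional to $n_{\rm imp}$, so by (21) the right side decreases exponentially with $1/\omega_0\tau$. The anomaly value $f=1$ is thus reached without any broadening of the levels. The small uncompensated part $(\omega_0\tau)^2$, which determines the Hall angle, also keeps its quasiclassical value. This answers the question of Ref. [7] for point impurities.

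The second limit is that of many uniformly weak scatterers, $R_i\to0$ at fixed $\gamma=1/\omega_0\tau$. Then $1-P_j(1-2R)\simeq j(j+1)R$ and $\lambda_j\to\gamma j(j+1)/2$. Condition (21) holds, so the same argument allows us to pass to the limit. Equation (23) becomes

$$
f=\sum_{k=-\infty}^{\infty}(-1)^k\,e^{-\pi\gamma k^2/2}\;\frac{\cosh(\pi\gamma k/2)}{1+\gamma^2k^2}. \tag{25}
$$

The last fraction equals $\frac12\int_{-\pi/2}^{\pi/2}dy\,\cos y\;e^{\gamma ky}$. Poisson summation over $k$ then gives

$$
f=\sqrt{\frac2\gamma}\sum_{l=1,3,5,\dots}e^{-\pi l^2/2\gamma}\int_{-\pi/2}^{\pi/2}dy\,\cos y\,\cos ly\;e^{\gamma y^2/2\pi}, \tag{26}
$$

and therefore

$$
f\simeq\pi\sqrt{\frac{\omega_0\tau}{2}}\;e^{-\pi\omega_0\tau/2},\qquad\omega_0\tau\gg1 . \tag{27}
$$

For such disorder the Magnus force is unchanged to all orders in $1/\omega_0\tau$. The momentum production is nonperturbative, like the baryon production in the electroweak vacuum. At $\omega_0\tau=1$, 2 and 4, Eq. (25) gives $f=0.49$, $0.14$ and $0.0084$, whereas (2) gives $0.50$, $0.20$ and $0.059$.

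The third limit is that of rare impurities, some of which may be strong. The lowest order in the density is the pair term obtained from (18):

$$
f^{(2)}=\frac{4n_{\rm imp}^2}{\pi^2}\int d^2r\,d^2r'\;\Theta\big(R(r)+R(r')-1\big). \tag{28}
$$

Equation (2) gives the same expression with $R(r)R(r')$ in place of the step function.

The difference can be large. For the profile (3) with $1/p_F\ll r_0\ll\xi$, an impurity reflects completely on the ring $r\simeq r_0$ found in Ref. [8]. If the other impurity is at $r'\gg r_0$, the step function selects an area $8\pi r_0^2J(r')$ around this ring. Adding the region with $r$ and $r'$ interchanged, we obtain

$$
f^{(2)}\simeq128\,n_{\rm imp}^2\,r_0^3\int_0^\infty dr\,e^{-2K(r)} . \tag{29}
$$

This exceeds the kinetic value by a factor of order $(\xi/r_0)/\ln^2(\xi/r_0)$. In the superclean regime the force can thus be much smaller or much larger than (2), and it is not a function of $\omega_0\tau$ alone.

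We have treated one anomalous branch with elastic scattering. In three dimensions the result applies to each $p_z$ separately if the defects are thin columns parallel to the vortex. This includes a singly quantized vortex along the axis of the polar phase of $^3$He, whose gap at fixed $p_z$ is isotropic in the plane. For $W=1/2$ the integral over $dp_z/2\pi$ restores $C_0=p_F^3/3\pi^2$. We have not considered the Landau–Zener transitions responsible for friction [7–10], or the inelastic collisions which mix many branches in the $^3$He-B experiment [3]. A natural next problem is the corresponding Chern number for several coupled branches, which are present both in $^3$He-B vortices and in strings carrying several species of fermions.

---

[1] G. E. Volovik, *Superfluid $^3$He, Particle Physics and Cosmology*, cond-mat/9711031.

[2] G. E. Volovik, JETP Lett. **57**, 244 (1993).

[3] T. D. C. Bevan *et al.*, Nature **386**, 689 (1997).

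[4] C. Caroli, P. G. de Gennes and J. Matricon, Phys. Lett. **9**, 307 (1964).

[5] N. B. Kopnin and V. E. Kravtsov, JETP Lett. **23**, 578 (1976); N. B. Kopnin and A. V. Lopatin, Phys. Rev. B **51**, 15291 (1995); N. B. Kopnin, G. E. Volovik and Ü. Parts, Europhys. Lett. **32**, 651 (1995); M. Stone, Phys. Rev. B **54**, 13222 (1996).

[6] P. Ao and D. J. Thouless, Phys. Rev. Lett. **70**, 2158 (1993); P. Ao and X.-M. Zhu, Phys. Rev. B **60**, 6850 (1999).

[7] M. V. Feigel'man and M. A. Skvortsov, Phys. Rev. Lett. **78**, 2640 (1997).

[8] A. I. Larkin and Yu. N. Ovchinnikov, Phys. Rev. B **57**, 5457 (1998).

[9] A. A. Koulakov and A. I. Larkin, Phys. Rev. B **60**, 14597 (1999), cond-mat/9810125, Eqs. (10)–(16).

[10] M. A. Skvortsov, D. A. Ivanov and G. Blatter, Phys. Rev. B **67**, 014521 (2003), cond-mat/0207500.

[11] M. V. Berry, Proc. R. Soc. London A **392**, 45 (1984); B. Simon, Phys. Rev. Lett. **51**, 2167 (1983).

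[12] A. Pressley and G. Segal, *Loop Groups* (Oxford University Press, 1986).

[13] Q. Niu, D. J. Thouless and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).
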